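\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\suc}{\mathrm{suc}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\br}{\mathbf r}
\newcommand{\cat}{{}^\frown}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Compact AD families and rigid JL-spaces]{On compact almost disjoint families and rigid Johnson-Lindenstrauss spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
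We write down a compact almost disjoint family $\cA$ such that $C(K_\cA)$ has a $1$-complemented subspace isomorphic to no Banach lattice. A second family yields a Banach lattice that embeds complementably in a $C(K)$-space without being isomorphic to one. We answer a question of Avil\'es, Plebanek and S\'aenz by showing that the families $\cA^{[m]}$ of split branches give pairwise non-isomorphic Banach spaces. We also prove that every analytic equivalence relation reduces to isomorphism of the Johnson-Lindenstrauss spaces of compact families, and to homeomorphism of the compacta defined by trees.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cA$ be an almost disjoint (AD) family on a countable set $N$, so that its members are infinite and their pairwise intersections are finite. It determines three objects:
\begin{itemize}
\item the locally compact space $\psi(\cA)=N\cup\cA$, in which $N$ consists of isolated points and the sets $\{A\}\cup(A\sm F)$, with $F$ finite, form a base at $A$;
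\item its one-point compactification $K_\cA$;
\item the Johnson-Lindenstrauss spaces $\JL_p(\cA)$, $1<p\le\infty$, going back to \cite{JL}; here $\JL_\infty(\cA)\simeq C(K_\cA)$.
\end{itemize}

The best known applications use families built by transfinite induction. In this way Marciszewski \cite{Ma88} obtained a space $C(K_\cA)$ not isomorphic to its square, and Koszmider and Laustsen \cite{KL} obtained one with few operators. Plebanek and Salguero Alarc\'on \cite{PS} solved the complemented subspace problem by finding a $1$-complemented subspace of some $C(K_\cA)$ that is not a $C(K)$-space. De Hevia, Mart\'inez-Cervantes, Salguero-Alarc\'on and Tradacete \cite{HMST} then showed that this subspace is not isomorphic to any Banach lattice.

Much less is known about families that can be written down. If $\cA$ is a Borel subset of $2^N$, then $K_\cA$ is a separable Rosenthal compactum. Such families give continuum many compacta \cite{MP12} and at least $\omega_1$ Banach spaces \cite[Corollary 7.2]{CCMPS}, the latter being distinguished by Borel class. Avil\'es, Plebanek and S\'aenz \cite{APS} asked how different the spaces of concrete families can be. They proved that the branches of all the $m$-adic trees give a single Banach space, while a suitable finitely branching tree gives another; see \cite{MP09} for the case of $\omega^{<\omega}$.

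We show that several of the transfinite phenomena already occur for explicit families that are \emph{compact} in $2^N$, and that the classification problem for these families is intractable.

First, we obtain a $1$-complemented subspace of $C(K_\cA)$, with $\cA$ compact, that is not isomorphic to any Banach lattice (Theorem \ref{csp}). As far as we know, this is the first counterexample to the complemented subspace problem, for $C(K)$-spaces or for lattices, in which $K$ is a Rosenthal compactum. With norm-one projections, $K$ cannot be metrizable \cite{Be}. A variant is isomorphic to a Banach lattice and is still not a $C(K)$-space. This behaviour differs from that of the space in \cite{PS}, and it is impossible for separable spaces \cite[Corollary 2.4]{HMST}. Both examples come from a family on which every operator is, generically and modulo a separable subspace, a multiplication. For this family $C(K_\cA)$ does not even contain a copy of its square (Theorem \ref{rigid}).

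Second, we solve Problem 7.5 of \cite{APS}, which concerns the Avil\'es-Todorcevic families $\cA^{[m]}$ of \cite{AT}. If $n>m$, then $C(K_{\cA^{[n]}})$ does not embed into $C(K_{\cA^{[m]}})$ (Theorem \ref{split}).

Third, every analytic quasi-order is realized by embeddability between the spaces $\JL_p(\cA)$ of compact families, and every analytic equivalence relation is realized by isomorphism (Theorem \ref{complexity}). In particular, there are continuum many such spaces, none of which embeds into another. Problem 7.1 of \cite{APS} asks, among other things, when two trees give homeomorphic compacta. This relation also lies above every analytic equivalence relation (Theorem \ref{homeo}).

Several ideas are borrowed. We use Baire category and sums over sibling branches much as in \cite[Theorem 5.1]{APS}. The projection onto odd functions is from \cite{PS}, and the reduction of lattices to AM-spaces is from \cite{HMST}. Separating pieces by very rapidly growing parameters recalls Figiel \cite{Fi}. The normal form of \cite{LR} was combined with Pe\l czy\'nski's method by Ferenczi, Louveau and Rosendal \cite{FLR}. The main new ingredients are the thick branches of Section \ref{s5} and the rounding argument of Lemma \ref{round}.

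Section \ref{s2} treats compacta and Section \ref{s3} collects facts on $\JL$-spaces. The families $\cA^{[m]}$ are studied in Section \ref{s4}. Section \ref{s5} contains the rigidity theorem, which is applied in Sections \ref{s6} and \ref{s7}. We close with some questions. Scalars are real throughout.

\section{Almost disjoint families and compact spaces}\label{s2}

A tree is a subset $T$ of $\omega^{<\omega}$ closed under initial segments. We write $\suc(t)$ for the set of immediate successors of a node $t$, $[T]$ for the space of infinite branches, and $[t]$ for the set of branches through $t$. The sets $B(x)=\{x|k:k\in\omega\}$, $x\in[T]$, form an AD family on $T$, whose spaces are denoted by $\psi(T)$ and $K_T$.

Suppose that each point of a nonmeager subset of $[T]$ is given a parameter from a countable set. Then some value is taken on a set that is dense in a nonempty $[t]$. We refer to this as \emph{freezing} the parameter.

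\begin{remark}\label{clopen}
Let $N'\sub N$ and $\cA'\sub\cA$. If the members of $\cA'$ are almost contained in $N'$ and all other members of $\cA$ are almost disjoint from $N'$, then $N'\cup\cA'$ is clopen in $\psi(\cA)$.
\end{remark}

By Pe\l czy\'nski's decomposition method, two Banach spaces that are isomorphic to their squares and embed complementably in each other are isomorphic. The same computation applies to topological spaces, with disjoint sums and clopen subspaces.

We need the following part of the normal form theorem of Louveau and Rosendal \cite[Theorem 2.4]{LR}.

\begin{theorem}\label{normal}
For every analytic quasi-order $Q$ on $2^\omega$ there is a tree $\Sigma$ on $2\times2\times\omega$ such that
\begin{enumerate}[(i)]
\item $z\,Q\,z'$ if and only if $(z,z',\gamma)\in[\Sigma]$ for some $\gamma\in\omega^\omega$;
\item if $(u,v,s)$ and $(v,w,s')$ are in $\Sigma$, then $(u,w,s+s')\in\Sigma$.
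\end{enumerate}
\end{theorem}

For $z\in2^\omega$ put $\Sigma_z=\{(u,s):(u,z|\,|u|,s)\in\Sigma\}$. The first coordinates of the branches of $\Sigma_z$ are exactly those $\alpha$ for which $\alpha\,Q\,z$. If $\gamma$ witnesses $z\,Q\,z'$, then
\begin{equation}\label{shift}
(u,s)\in\Sigma_z\ \Longrightarrow\ (u,s+\gamma|\,|s|)\in\Sigma_{z'}.
\end{equation}
We fix an injection $\#:2^{<\omega}\to\omega\sm\{0\}$.

\begin{theorem}\label{homeo}
For every analytic equivalence relation $Q$ on $2^\omega$ there is a continuous assignment of trees $z\mapsto\Upsilon_z$ such that $K_{\Upsilon_z}$ and $K_{\Upsilon_{z'}}$ are homeomorphic if and only if $z\,Q\,z'$.
\end{theorem}

\begin{proof}
Identify $2\times\omega\times2$ with $\omega$. Given $j\in\omega$, $(u,s)\in\Sigma_z$ and $w\in2^{|u|}$, form the sequence consisting of $j$ followed by $|u|$ blocks. The $i$-th block starts with $(u_i,s_i,w_i)$ and is filled with zeros to length $2^{\#(u|i+1)}$. Let $\Upsilon_z$ consist of the initial segments of these sequences. Whether a given node belongs to $\Upsilon_z$ depends on a finite part of $z$.

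Apart from the root, $\psi(\Upsilon_z)$ is a sum of infinitely many copies of one space. An extra isolated point is absorbed by any clopen convergent sequence, so $\psi(\Upsilon_z)$ is homeomorphic to the sum of two copies of itself. If $z\,Q\,z'$, then by \eqref{shift} each of the two trees is isomorphic to a subtree of the other. Remark \ref{clopen} and the decomposition method give a homeomorphism.

Conversely, let $f:K_{\Upsilon_z}\to K_{\Upsilon_{z'}}$ be a homeomorphism. It preserves Cantor-Bendixson ranks, so for each branch $x$ the set $f[B(x)]$ differs from $B(f(x))$ by a finite set. Choose $\beta$ with $(z,\beta)\in[\Sigma_z]$. Let $P$ be the Cantor set of branches with $j=0$, $u\prec z$, $s\prec\beta$ and $w$ arbitrary. Freezing the finite sets $f[B(x)]\sm B(f(x))$ and $B(f(x))\sm f[B(x)]$ over $P$, we get a set $E$, dense in an open subset of $P$, and a constant $c$ such that
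\[ |B(f(x))\cap B(f(x'))|=|B(x)\cap B(x')|+c\quad\text{for distinct }x,x'\in E.\]

Fix $x\in E$, and let $\alpha$ be the sequence of bits $u_i$ along $f(x)$, so that $\alpha\,Q\,z'$. For all large $i$, some element of $E$ splits from $x$ at the beginning of the $i$-th block. Hence $f(x)$ passes through two splitting nodes, other than the root, at distance $2^{\#(z|i+1)}$. This distance is a sum of distinct powers $2^{\#(\alpha|l)}$, so it equals one of them. Thus $z|(i+1)\prec\alpha$ for all large $i$, and $z=\alpha$.
\end{proof}

\section{Johnson-Lindenstrauss spaces}\label{s3}

For $1<p\le\infty$ we let $\JL_p(\cA)$ be the space of $f\in C(K_\cA)$ with $f(\infty)=0$ and
\[ \|f\|=\max\big\{\|f\|_\infty,\ \|(f(A))_{A\in\cA}\|_{\ell_p}\big\}<\infty .\]
For $p=\infty$ this is a hyperplane of $C(K_\cA)$. It is isomorphic to $C(K_\cA)$, because every $\JL_p(\cA)$ contains a complemented copy of $c_0$. A clopen subspace of $\psi(\cA)$ gives a complemented subspace of $\JL_p(\cA)$.

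Write $e_A$ for the characteristic function of $A\cup\{A\}$. These vectors are $1$-separated, so an isomorphic embedding sends at most countably many of them into a given separable subspace.

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item For $\cD\sub\cA$, the space $Z(\cD)$ of those $f\in\JL_p(\cA)$ that vanish on $\cA\sm\cD$ is the closed span of $c_0(N)$ and $\{e_A:A\in\cD\}$. Every separable subspace lies in some $Z(\cD)$ with $\cD$ countable.
\item If $\mu\in\JL_p(\cA)^*$ vanishes on $c_0(N)$, then $\{A:|\mu(e_A)|\ge\eps\}$ is finite for every $\eps>0$.
\item For any $\mu\in\JL_p(\cA)^*$, the numbers $c(n)=\mu(\chi_{\{n\}})$ satisfy $\sum_n|c(n)|\le\|\mu\|$, and $\mu(e_A)=\sum_{n\in A}c(n)$ for all but countably many $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subtracting finitely many terms $f(A)e_A$ from $f\in Z(\cD)$, we get $g$ with $\|g|\cA\|_{\ell_p}<\eps$. The set $\{|g|\ge\eps\}$ is a compact subset of $N$, hence finite, so $g$ is within $\eps$ of $c_0(N)$. Each function is nonzero at only countably many members of $\cA$. This gives (a).

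Any $k$ members of $\cA$ become disjoint after removing finite sets. Hence $\sum_{i\le k}|\mu(e_{A_i})|\le k^{1/p}\|\mu\|$ in (b), which proves that part. For (c), restrict $\mu$ to $c_0(N)$, and apply (b) to $\mu-\sum_nc(n)\delta_n$.
\end{proof}

We say that $\cA$ \emph{lies over} a tree $T$ if $N$ is a disjoint union of finite sets $N_t$, $t\in T$, every $A\in\cA$ is contained in $\bigcup_{t\prec y}N_t$ for some $y\in[T]$, and the set $\cA(y)$ of members belonging to each branch $y$ is finite.

\begin{lemma}\label{local}
Suppose that $\cA$ lies over $T$, $g\in\JL_p(\cA)$, $y\in[T]$ and $\eps>0$. Then for all sufficiently long $s\prec y$,
\[ \Big|g(n)-\sum_{A\in\cA(y)}g(A)\chi_A(n)\Big|<\eps\quad\text{whenever }n\in N_\tau,\ \tau\succeq s.\]
\end{lemma}

\begin{proof}
The set where $|g-\sum_{A\in\cA(y)}g(A)e_A|\ge\eps$ is compact in $\psi(\cA)$ and misses $\cA(y)$. Its trace on $N$ is therefore covered by a finite set and finitely many members belonging to other branches. Take $s$ off those branches and beyond that finite set.
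\end{proof}

\section{Different $\JL_p$-spaces from split branches}\label{s4}

For $x\in m^\omega$ and $i<m$, let $A_x^i=\{\sigma\in m^{<\omega}:\sigma\cat i\prec x\}$. The family $\cA^{[m]}$ consists of those sets $A^i_x$ that are infinite. It lies over $m^{<\omega}$, with $N_t=\{t\}$. In this section $\R^n$ carries the maximum norm and has unit vectors $\be_0,\dots,\be_{n-1}$.

\begin{lemma}\label{round}
Let $n\ge3$ and let $V\sub\R^n$ have at most $n$ elements. Suppose that the set $\Gamma$ of all coordinates of vectors from $V$ is $\delta$-separated. Let
\[ G(x)=\sum_k c(x|k)\,\be_{x(k)}\quad(x\in n^\omega),\qquad\text{where }\sum_\sigma|c(\sigma)|\le C,\]
and assume that $\operatorname{dist}(G(x),V)\le\delta/5$ for all $x\in[t_0]$. If $t\succeq t_0$ and $|t|\ge|t_0|+2C/\delta+1$, then on $[t]$ the function $G$ stays within $\delta/5$ of a single element of $V$.
\end{lemma}

\begin{proof}
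We consider only nodes $\sigma\succeq t_0$. Put $b_\sigma=\sum_{k<|\sigma|}c(\sigma|k)\be_{\sigma(k)}$. For every $j<n$, the vectors $b_\sigma$ and $G(\sigma\cat jjj\dots)$ agree off the coordinate $j$. So each coordinate of $b_\sigma$ is within $\delta/5$ of a unique element of $\Gamma$. Rounding, we get $w_\sigma\in\Gamma^n$ such that
\begin{equation}\label{offj}
\text{for every $j$, the vector $w_\sigma$ agrees off $j$ with an element of $V$.}
\end{equation}

Call $\sigma$ \emph{heavy} if $|c(\sigma)|>\delta/2$. There are at most $2C/\delta$ heavy nodes. We have $b_{\sigma\cat i}-b_\sigma=c(\sigma)\be_i$. Hence $w_{\sigma\cat i}=w_\sigma$ for all $i$ if $\sigma$ is not heavy. If $\sigma$ is heavy, then $w_{\sigma\cat i}$ differs from $w_\sigma$ exactly at the coordinate $i$. Along any $x\in[t_0]$ the vectors $w_{x|k}$ are eventually constant, and their limit is the element of $V$ closest to $G(x)$. If there is no heavy node, we are done.
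\medskip

\noindent\textsc{Claim.} If $\sigma$ is heavy, then $V=\{w_{\sigma\cat i}:i<n\}$.
\medskip

For a fixed $j$, the $n$ vectors $w_{\sigma\cat i}$ are distinct off $j$. By \eqref{offj} and $|V|\le n$, each $v\in V$ agrees off $j$ with one of them. So $v$ differs from $w_\sigma$ in at most one coordinate other than $j$. As $j$ is arbitrary and $n\ge3$, it differs from $w_\sigma$ in at most one coordinate altogether. Therefore, for $i\ne j$, the element of $V$ that agrees with $w_{\sigma\cat i}$ off $j$ is $w_{\sigma\cat i}$ itself. This proves the claim.
\medskip

By the claim, at every heavy node $w_\sigma$ equals the coordinatewise majority vector $w^*$ of $V$, and $w^*\notin V$. Looking at a minimal heavy node, we see that $w_{t_0}=w^*$. Hence every $x\in[t_0]$ passes through a heavy node. After the first one the rounded value lies in $V$, so there is no second one.

Thus the heavy nodes form a maximal antichain above $t_0$. A maximal antichain containing a node of length $|t_0|+h$ has more than $h$ elements. So all heavy nodes are shorter than $t$, and the conclusion follows.
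\end{proof}

\begin{theorem}\label{split}
Let $2\le m<n$ and $1<p\le\infty$. Then $\JL_p(\cA^{[m]})$ is isomorphic to a complemented subspace of $\JL_p(\cA^{[n]})$, but $\JL_p(\cA^{[n]})$ is not isomorphic to any subspace of $\JL_p(\cA^{[m]})$. In particular, the spaces $C(K_{\cA^{[m]}})$ are pairwise non-isomorphic.
\end{theorem}

\begin{proof}
The first assertion follows from Remark \ref{clopen}. Suppose that $U:\JL_p(\cA^{[n]})\to\JL_p(\cA^{[m]})$ is an isomorphic embedding. We work with the comeager set of $x\in n^\omega$ for which all the sets $A^i_x$ are infinite, and write $e^i_x=e_{A^i_x}$.
\medskip

\noindent\textbf{Part 1.} By Lemma \ref{basic}(a), there is a countable $D\sub m^\omega$ such that the functions from $U[c_0]$ vanish at all $A^j_y$ with $y\notin D$. The functions with this property form a separable space. So for all but countably many $x$ there is $y_x\notin D$ such that the vectors
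\[ \big(Ue^i_x(A^j_{y_x})\big)_{i<n}\in\R^n,\qquad j<m,\]
are not all zero. Here the $j$-th vector is taken to be $0$ if $A^j_{y_x}$ is finite.

Choose a rational $\delta>0$ such that the set formed by $0$ and the coordinates of these vectors is $2\delta$-separated. Replace each number in this set by a rational within $\delta/10$ of it, keeping $0$ fixed. We obtain rational vectors $v_0,\dots,v_{m-1}$, not all zero. The coordinates of the vectors in $V=\{0,v_0,\dots,v_{m-1}\}$ form a $\delta$-separated set.

Put $v(\tau,y)=v_j$ if $\tau\cat j\prec y$, and $v(\tau,y)=0$ if $\tau\not\prec y$. Lemma \ref{local} gives $s\prec y_x$ such that
\begin{equation}\label{approx}
\big\|(Ue^i_x(\tau))_{i<n}-v(\tau,y_x)\big\|\le\delta/5\quad\text{for all }\tau\succeq s.
\end{equation}

\noindent\textbf{Part 2.} Let $c_\tau(\sigma)=U\chi_{\{\sigma\}}(\tau)$. By Lemma \ref{basic}(c) we have $\sum_\sigma|c_\tau(\sigma)|\le\|U\|$. Moreover, after discarding countably many $x$, for all $\tau$ we have
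\[ (Ue^i_x(\tau))_{i<n}=G_\tau(x),\quad\text{where }G_\tau(x)=\sum_kc_\tau(x|k)\be_{x(k)}.\]
Freeze $\delta$, $s$ and the vectors $v_j$ on a set $E$ dense in some $[t_0]$. Each $G_\tau$ is continuous and $|V|\le m+1\le n$. By \eqref{approx}, Lemma \ref{round} applies to every $G_\tau$ with $\tau\succeq s$, with the same constant $C=\|U\|$. So there is one node $t\succeq t_0$ such that, for each $\tau\succeq s$, the vector $v(\tau,y_x)$ does not depend on $x\in E\cap[t]$.
\medskip

\noindent\textbf{Part 3.} Take $i,j$ with $v_j(i)\ne0$, fix $x\in E\cap[t]$ and put $y=y_x$. The set $A^j_y$ is infinite. If $\tau\in A^j_y$, $\tau\succeq s$ and $x'\in E\cap[t]$, then $v(\tau,y_{x'})=v_j\neq0$, so $\tau\prec y_{x'}$. Hence $y_{x'}=y$ for all $x'\in E\cap[t]$.

The functional $f\mapsto Uf(A^j_y)$ vanishes on $c_0$, since $y\notin D$. Yet it has modulus at least $\delta/2$ at infinitely many vectors $e^i_{x'}$. This contradicts Lemma \ref{basic}(b).
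\end{proof}

\section{Rigid $\JL$-spaces}\label{s5}

We fix the numbers
\[ q_0=15,\quad d_0=1,\qquad q_k=q_{k-1}^{\,k+2},\quad d_k=q_{k-1}\quad(k\ge1).\]
For every $p\in(1,\infty]$ they satisfy
\begin{equation}\label{growth}
\lim_k\ \max\{d_k,q_k^{1/p}\}\cdot q_{k-1}/q_k=0 .
\end{equation}

\begin{definition}
A \emph{labelled tree} is a tree $T$ with a function $\ell:T\to\omega$ such that $|\suc(t)|\le q_{\ell(t)}$ for all $t$. A node is \emph{full} if equality holds. Put
\[ N_t=\{(t,F):\emptyset\ne F\sub\suc(t),\ |F|\le d_{\ell(t)}\},\qquad N(T)=\bigcup_{t\in T}N_t.\]
The \emph{thick branch} of $x\in[T]$ is
\[ A_x=\{(t,F)\in N(T): x\text{ passes through an element of }F\}.\]
We write $\cA_T=\{A_x:x\in[T]\}$ and $e_x=e_{A_x}$.
\end{definition}

The family $\cA_T$ is almost disjoint and lies over $T$. It is compact, because $[T]$ is compact and $x\mapsto A_x$ is continuous.

Let $L(t)$ be the set of labels of the nodes $t'\succeq t$. Branches $x,y$ of two labelled trees are \emph{akin} if $L(t)\cap L(s)$ is infinite for all $t\prec x$ and $s\prec y$. A labelled tree is \emph{rich} if above each node there are full nodes with arbitrarily large labels.

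Let $S$ and $T$ be labelled trees. We call a family $(g_x)_{x\in[S]}$ in $\JL_\infty(\cA_T)$ \emph{tame} if there are numbers $b_k$ with $b_kq_{k-1}/q_k\to0$ and the following property. For every full node $t\in S$ with label $k\ge1$ there are $g_t\in\JL_\infty(\cA_T)$ and $I_t\sub\suc(t)$, $|I_t|\ge q_k/5$, such that
\begin{equation}\label{tame}
\sum_{\sigma\in I_t}|g_{x_\sigma}-g_t|\le b_k\quad\text{pointwise, for every choice of }x_\sigma\in[\sigma].
\end{equation}

\begin{lemma}\label{optame}
If $U:\JL_p(\cA_S)\to\JL_p(\cA_T)$ is a bounded operator, then the family $(Ue_x)_{x\in[S]}$ is tame.
\end{lemma}

\begin{proof}
Let $I_t=\suc(t)$. Let $r_t$ be the characteristic function of the finite part of $A_x$ lying over the proper initial segments of $t$; it is the same for all $x\in[t]$. The functions $e_{x_\sigma}-r_t$ overlap only on $N_t$, and at most $d_k$ of them are nonzero at any point there. So for all signs
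\[ \Big\|\sum_\sigma\pm(e_{x_\sigma}-r_t)\Big\|\le\max\{d_k,q_k^{1/p}\}.\]
Take $g_t=Ur_t$ and use \eqref{growth}.
\end{proof}

The next result is the basis of everything that follows.

\begin{theorem}\label{key}
Let $S$ be rich and let $(g_x)_{x\in[S]}$ be a tame family in $\JL_\infty(\cA_T)$. There are a meager set $M\sub[S]$ and a countable set $D\sub[T]$ such that $x$ and $y$ are akin whenever $x\notin M$, $y\notin D$ and $g_x(A_y)\ne0$.
\end{theorem}

\begin{proof}
Let $D$ be the countable set of those $y$ for which $g_t(A_y)\ne0$ for some $t$. Suppose that for a nonmeager set of $x$ there is $y_x\notin D$, not akin to $x$, with $g_x(A_{y_x})\neq0$.
\medskip

\noindent\textbf{Part 1.} For each such $x$ choose $t_0\prec x$ and $s\prec y_x$ with $L(t_0)\cap L(s)$ finite. By Lemma \ref{local}, after lengthening $s$ we find a rational $a\ne0$ such that
\begin{equation}\label{near}
|g_x(n)-a\chi_{A_{y_x}}(n)|\le|a|/4\quad\text{for }n\in N_\tau,\ \tau\succeq s.
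\end{equation}
Freeze $t_0,s,a$. After lengthening $t_0$, the resulting set $E$ is dense in $[t_0]$.

Take a full node $t\succeq t_0$ whose label $k$ is so large that $k\notin L(s)$ and the number $\beta=4b_k/|a|$ satisfies $\beta(q_{k-1}+1)<q_k/5$. With $I=I_t$ we then have
\begin{equation}\label{size}
3\beta\le\beta(q_{k-1}+1)<|I|\le q_k .
\end{equation}
For $\sigma\in I$ pick $x_\sigma\in E\cap[\sigma]$ and put $y_\sigma=y_{x_\sigma}$.
\medskip

\noindent\textbf{Part 2.} Call $W\sub I$ \emph{small} if $|W|\le\beta$, and \emph{large} if $|I\sm W|\le\beta$. No set is both. For a set $F$ of nodes, let $W(F)$ consist of those $\sigma$ for which $y_\sigma$ passes through an element of $F$.

If $\tau\succeq s$ and $n=(\tau,F)\in N_\tau$, then $W(F)$ is small or large. Indeed, suppose that $|g_t(n)-a|\ge|a|/2$. By \eqref{near}, each $\sigma\in W(F)$ contributes at least $|a|/4$ to the sum \eqref{tame} at $n$, so $W(F)$ is small. Otherwise $|g_t(n)|\ge|a|/2$, and the same is true of each $\sigma\notin W(F)$, so $W(F)$ is large.

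Also, for every $y$ the set $\{\sigma:y_\sigma=y\}$ is small. To see this, evaluate \eqref{tame} at $A_y$: if $y_\sigma=y$, then $g_t(A_y)=0$ and $|g_{x_\sigma}(A_y)|\ge3|a|/4$.
\medskip

\noindent\textbf{Part 3.} The set $W(\{s\})=I$ is large. By the last paragraph, $W(\{\tau\})$ cannot remain large along an infinite branch. So there is $\tau\succeq s$ such that $W(\{\tau\})$ is large, while $W(\{\tau'\})$ is not large, and hence is small, for each $\tau'\in\suc(\tau)$. We know that $\ell(\tau)\neq k$.

If $\ell(\tau)<k$, then $|I|-\beta\le\beta\,|\suc(\tau)|\le\beta q_{k-1}$, contrary to \eqref{size}.

If $\ell(\tau)>k$, add successors $\tau'$ with $W(\{\tau'\})\ne\emptyset$ one at a time, until we reach a set $F$ with $\beta<|W(F)|\le2\beta$. Then $|F|\le|I|\le q_k\le d_{\ell(\tau)}$, so $(\tau,F)\in N_\tau$. But $W(F)$ is neither small nor large, contrary to Part 2.
\end{proof}

Let $R$ be the tree obtained as follows. Its nodes are labelled $1,2,3,\dots$ level by level, from left to right, and the node labelled $k$ receives exactly $q_k$ successors. This tree is rich. Its labels are distinct, so each branch is akin only to itself.

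\begin{theorem}\label{rigid}
Let $X=\JL_p(\cA_R)$, where $1<p\le\infty$.
\begin{enumerate}[(a)]
\item For every operator $U:X\to X$ there is a separable subspace $Z$ such that $Ue_x\in\R e_x+Z$ for all $x$ outside a meager set.
\item For every $k\ge1$, the space $X^{k+1}$ is not isomorphic to a subspace of $X^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{optame} and Theorem \ref{key}, for $x\notin M$ the function $Ue_x-Ue_x(A_x)e_x$ lies in $Z(\{A_y:y\in D\})$. This gives (a).

An operator $X^{k+1}\to X^k$ is a matrix of operators on $X$. By (a), for comeager many $x$ it acts on $(\R e_x)^{k+1}$ as a scalar $k\times(k+1)$ matrix, modulo a fixed separable subspace. Choose a vector $v_x$ of maximum norm $1$ in the kernel of that matrix. The vectors $v_x\otimes e_x$ form an uncountable separated set whose image is separable, so the operator is not an embedding.
\end{proof}

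\section{Complemented subspaces}\label{s6}

Let $\nu\in\{1,2\}$. In $\R^\nu$, now with the norm $\|\cdot\|_1$, consider the cross
\[ H=\{0\}\cup\{\pm\be_i:1\le i\le\nu\}.\]
Every $q_k$ is divisible by $|H|=2\nu+1$. So we can fix a function $h:R\sm\{\emptyset\}\to H$ that takes each value equally often on each set $\suc(t)$.

Let $\Omega$ be the disjoint union of $N(R)\times\{1,\dots,\nu\}$ and $R$. For $x\in[R]$ and $i\le\nu$ define $f^i_x:\Omega\to\{0,\pm1\}$ by
\[ f^i_x(n,i)=1\ \text{ for }n\in A_x,\qquad f^i_x(x|j)=h\big(x|(j+1)\big)_i\ \text{ for }j\in\omega,\]
and $f^i_x=0$ elsewhere. The supports of these functions form an AD family. Let $X_\nu$ be the closed span in $\ell_\infty(\Omega)$ of $c_0(\Omega)$ and all the $f^i_x$.

On $\Omega\times\{-1,1\}$ consider the compact AD family $\cB_\nu$ consisting of the sets
\[ B_x^{i,\pm}=\{(\xi,\pm f^i_x(\xi)):f^i_x(\xi)\ne0\}.\]

\begin{theorem}\label{csp}
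The space $X_\nu$ is isometric to a $1$-complemented subspace of $C(K_{\cB_\nu})$. Moreover,
\begin{enumerate}[(a)]
\item $X_1$ is isomorphic to a Banach lattice, but not to any $C(K)$-space;
\item $X_2$ is not isomorphic to any Banach lattice.
\end{enumerate}
\end{theorem}

The first assertion is proved as in \cite{PS}. The map $(\xi,\eps)\mapsto(\xi,-\eps)$ extends to an involutive homeomorphism $\iota$ of $K_{\cB_\nu}$, and $g\mapsto(g-g\circ\iota)/2$ is a norm-one projection onto the odd functions. Restriction to $\Omega\times\{1\}$ is an isometry on odd functions, and it sends $e_{B^{i,+}_x}-e_{B^{i,-}_x}$ to $f^i_x$. By Lemma \ref{basic}(a), its range is $X_\nu$.

For $i\le\nu$, the formula $\rho_if(n)=f(n,i)$ defines a contraction $\rho_i:X_\nu\to\JL_\infty(\cA_R)$. The number $\rho_if(A_y)$ is the value at $B_y^{i,+}$ of the odd function corresponding to $f$. Hence, for a countable set $D$, the functions $f$ with $\rho_if(A_y)=0$ for all $i$ and all $y\notin D$ form a separable subspace.

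For the remaining assertions we apply Theorem \ref{key} to nonlinear maps. Let $\Lambda$ be a subset of the unit ball of $X_\nu^*$ such that $\sup_{\lambda\in\Lambda}|\lambda f|\ge\gamma\|f\|$ for all $f$, where $\gamma>0$. For $\bff=(f^1,\dots,f^\nu)$ write $\lambda\bff=(\lambda f^1,\dots,\lambda f^\nu)$. A function $\theta:[-1,1]^\nu\to\R$ \emph{operates} if for every tuple $\bff$ from the unit ball there is $\theta(\bff)\in X_\nu$ with
\[ \lambda(\theta(\bff))=\theta(\lambda\bff)\quad\text{for all }\lambda\in\Lambda.\]

\begin{lemma}\label{affine}
Let $\Theta$ be a finite set of Lipschitz functions that operate, and let $\eps>0$. There are $b\in\R^\nu$ and $c\in\R$ with $|c|\ge\gamma/2$ and $b+cH\sub[-1,1]^\nu$ such that
\[ |\theta(b+c\be_i)+\theta(b-c\be_i)-2\theta(b)|<\eps\quad\text{for all }\theta\in\Theta,\ i\le\nu .\]
\end{lemma}

\begin{proof}
Write $\bff_x=(f^1_x,\dots,f^\nu_x)$. For $t\in R$ with label $k$ and for $v\in H$, put $I_{t,v}=\{\sigma\in\suc(t):h(\sigma)=v\}$. Restrict $\bff_x$ to the finite set formed by $t$ and by the points of $\Omega$ lying over proper initial segments of $t$, and extend it by zero. The result $\br_{t,v}$ is the same for all $x$ passing through $I_{t,v}$, and $\br_{t,v}=\br_{t,0}+v\chi_{\{t\}}$.

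Given $x_\sigma\in[\sigma]$ for $\sigma\in I_{t,v}$, we have $\sum_\sigma|f^i_{x_\sigma}-r^i_{t,v}|\le d_k$ pointwise, as in Lemma \ref{optame}. Hence
\begin{equation}\label{weak}
\sum_{\sigma\in I_{t,v}}\|\lambda\bff_{x_\sigma}-\lambda\br_{t,v}\|_1\le\nu d_k\quad\text{for all }\lambda\in\Lambda .
\end{equation}
If $\theta\in\Theta$ has Lipschitz constant $C$, it follows that for all signs
\[ \Big\|\sum_{\sigma\in I_{t,0}}\pm\big(\theta(\bff_{x_\sigma})-\theta(\br_{t,0})\big)\Big\|\le C\nu d_k/\gamma .\]
So each family $(\rho_i\theta(\bff_x))_{x\in[R]}$ is tame. By Theorem \ref{key}, there is a separable $Z\sub X_\nu$ such that, for all $x$ outside a meager set,
\[ \theta(\bff_x)\in\operatorname{span}\{f^1_x,\dots,f^\nu_x\}+Z\quad\text{for all }\theta\in\Theta.\]

Approximating by rational coefficients and by a countable dense subset of $Z$, and freezing, we find a set $E$ dense in some $[t_0]$, vectors $a^\theta\in\R^\nu$ and elements $z^\theta\in Z$ such that
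\[ \Big\|\theta(\bff_x)-\sum_ia^\theta_if^i_x-z^\theta\Big\|<\eps/8\quad\text{for }x\in E,\ \theta\in\Theta.\]
The functions $\theta_\lambda(w)=\theta(w)-\langle a^\theta,w\rangle-\lambda z^\theta$ therefore satisfy $|\theta_\lambda(\lambda\bff_x)|<\eps/8$ for $x\in E$. They have a common Lipschitz constant $C'$.

Choose $t\succeq t_0$ whose label $k$ satisfies $5C'\nu d_k/q_k<\eps/8$. Then choose $\lambda\in\Lambda$ such that $c=\lambda\chi_{\{t\}}$ has modulus at least $\gamma/2$. Put $b=\lambda\br_{t,0}$, so that $\lambda\br_{t,v}=b+cv$. Applying \eqref{weak} with all $x_\sigma\in E$, we find for each $v\in H$ some $x\in E$ with
\[ \|\lambda\bff_x-(b+cv)\|_1\le5\nu d_k/q_k.\]
Hence $|\theta_\lambda(b+cv)|<\eps/4$ for all $v\in H$. Since $\theta-\theta_\lambda$ is affine, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{csp}(a)]
Suppose that $J:X_1\to C(K)$ is an isomorphism with $\|J\|\le1$. For $\Lambda=\{J^*\delta_\xi:\xi\in K\}$ the function $\theta(w)=w^2$ operates. Its second difference equals $2c^2\ge\gamma^2/2$, which contradicts Lemma \ref{affine}.

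To find a lattice structure, let $t^-$ be the predecessor of a node $t\ne\emptyset$. Define $\Phi$ on $\ell_\infty(\Omega)$ by
\[ \Phi f(t)=f(t)+f\big((t^-,\{t\}),1\big)\quad\text{for }t\in R\sm\{\emptyset\},\]
and $\Phi f=f$ at all other points. Then $\Phi$ is an automorphism that maps $c_0(\Omega)$ onto itself. The functions $\Phi f^1_x$ have almost disjoint supports and are nonnegative, except possibly at the root. So for a finite combination $g=\sum_xa_x\Phi f^1_x+g_0$ with $g_0$ finitely supported, $|g|$ agrees with $\sum_x|a_x|\Phi f^1_x$ off a finite set. Hence $\Phi[X_1]$ is a closed sublattice of $\ell_\infty(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{csp}(b)]
We use three known facts. A complemented subspace of a $C(K)$-space is an $\mathcal L_\infty$-space \cite[Theorem 3.2]{LiR}. A Banach lattice that is an $\mathcal L_\infty$-space is lattice isomorphic to an AM-space \cite[Corollary 2.2]{HMST}. By Kakutani's theorem, an AM-space is lattice isometric to a closed sublattice of some $C(K)$.

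So if $X_2$ is isomorphic to a Banach lattice, there is an embedding $J:X_2\to C(K)$ with $\|J\|\le1$ whose range is a sublattice. For $\Lambda=\{J^*\delta_\xi:\xi\in K\}$, all the functions $\theta_u(w)=|\langle u,w\rangle|$ operate.

Apply Lemma \ref{affine} with $\eps<\gamma/10$, letting $u$ range over a finite Euclidean $\eps$-net in the unit circle. Pick $u$ in the net with $|\langle u,b\rangle|\le2\eps$, and $i$ with $|u_i|\ge1/2$. Then
\[ \theta_u(b+c\be_i)+\theta_u(b-c\be_i)-2\theta_u(b)\ge2|cu_i|-4\eps\ge\gamma/2-4\eps>\eps,\]
a contradiction.
\end{proof}

\section{Measuring the complexity}\label{s7}

\begin{theorem}\label{complexity}
For every analytic quasi-order $Q$ on $2^\omega$ there is a continuous assignment of labelled trees $z\mapsto T_z$ with the following property. For every $p\in(1,\infty]$ and the spaces $Y_z=\JL_p(\cA_{T_z})$, these conditions are equivalent:
\begin{enumerate}[(i)]
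\item $z\,Q\,z'$;
\item $Y_z$ is isomorphic to a complemented subspace of $Y_{z'}$;
\item $Y_z$ is isomorphic to a subspace of $Y_{z'}$.
\end{enumerate}
Moreover, $Y_z\simeq Y_{z'}$ if and only if $z\,Q\,z'$ and $z'\,Q\,z$.
\end{theorem}

\begin{proof}
Take $\Sigma$ from Theorem \ref{normal}. Let $T_z$ consist of the initial segments of the sequences
\[ 1^j0\ \ u_0\,1^{s_0}0\,w_0\ \ u_1\,1^{s_1}0\,w_1\ \dots\ u_{k-1}\,1^{s_{k-1}}0\,w_{k-1},\]
where $j\in\omega$, $(u,s)\in\Sigma_z$, $|u|=k$ and $w_i<q_{\#(u|i+1)}$. The node ending just before $w_i$ is given the label $\#(u|i+1)$, and it is full. All other nodes have at most two successors and are given the label $0$. Whether a given node belongs to $T_z$ depends on a finite part of $z$.

Countably many branches of $T_z$ end in $111\dots$. Every other branch has a \emph{code} $\alpha=(u_i)_{i\in\omega}$, which satisfies $\alpha\,Q\,z$.

Suppose that a subtree $S$ of $T_z$ keeps all the successors of each of its nodes with nonzero label. Since $d_0=1$, the thick branches of $S$ are the same whether computed in $S$ or in $T_z$. By Remark \ref{clopen}, $\JL_p(\cA_S)$ is then a complemented subspace of $Y_z$.
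\medskip

\noindent\textbf{Part 1.} We prove that (i) implies (ii). Let $\gamma$ witness $z\,Q\,z'$, and insert the string $1^{\gamma(i)}$ after each $u_i$. By \eqref{shift}, this turns $T_z$ into a subtree $S$ of $T_{z'}$ of the kind just described.

Regard $N(T_z)$ as a subset of $N(S)$. Each inserted node adds one point to $N(S)$. This point belongs to the same thick branches as the point $(t^-,\{t\})$, where $t$ is the node ending in the corresponding $u_i$. So there is a finite-to-one retraction $\pi:N(S)\to N(T_z)$ with
\[ \cA_S=\{\pi^{-1}[A]:A\in\cA_{T_z}\}.\]
By Lemma \ref{basic}(a), composition with $\pi$ embeds $Y_z$ isometrically into $\JL_p(\cA_S)$, and restriction to $N(T_z)$ is a bounded left inverse. This gives (ii), which obviously implies (iii).
\medskip

\noindent\textbf{Part 2.} Assume (iii). Choose $\beta$ with $(z,\beta)\in[\Sigma_z]$. Let $S$ be the subtree of $T_z$ given by $j=0$, $u\prec z$, $s\prec\beta$ and arbitrary $w$. It is rich, and we have an embedding $U:\JL_p(\cA_S)\to Y_{z'}$.

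Take $M$ and $D$ from Theorem \ref{key} for the tame family $(Ue_x)_{x\in[S]}$, and add to $D$ all the branches without a code. Only countably many $Ue_x$ lie in the separable space $Z(\{A_y:y\in D\})$. Hence some $x\notin M$ is akin to a branch $y$ of $T_{z'}$ that has a code $\alpha$.

The nonzero labels of $S$ are the numbers $\#(z|i)$, $i\ge1$. If $\alpha\ne z$, none of them occurs above a sufficiently long initial segment of $y$, so $x$ and $y$ are not akin. Therefore $\alpha=z$, and $z\,Q\,z'$.
\medskip

\noindent\textbf{Part 3.} By Remark \ref{clopen}, $\psi(\cA_{T_z})$ is the topological sum of a convergent sequence, coming from the branch $111\dots$, and infinitely many copies of one space, indexed by $j$. Hence $Y_z\simeq Y_z\oplus Y_z$. The last assertion now follows from the decomposition method.
\end{proof}

All the families $\cA_{T_z}$ may be placed on one countable set, since adding isolated points only adds a summand $c_0$. Then $z\mapsto\cA_{T_z}$ is a Borel map into the hyperspace of compact sets. So every analytic equivalence relation is Borel reducible to isomorphism of the spaces $C(K_\cA)$ with $\cA$ compact. In particular, these spaces cannot be classified by countable structures. Taking equality for $Q$, we get continuum many separable Rosenthal compacta whose function spaces do not embed into one another.

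\section{Some open problems}

Theorem \ref{complexity} gives only a lower bound for the complexity of isomorphism.

\begin{problem}
Is the set of pairs of compact AD families with isomorphic spaces $C(K_\cA)$ a complete $\boldsymbol\Sigma^1_2$ set?
\end{problem}

The proof of Theorem \ref{homeo} relies on the exact distances between splitting nodes, which continuous surjections need not respect. The corresponding part of \cite[Problem 7.1]{APS} is not settled here.

\begin{problem}
How complicated is the relation ``$K_T$ is a continuous image of $K_{T'}$'' between trees?
\end{problem}

The examples of Section \ref{s6} use unbounded branching, and we do not know whether it is needed.

\begin{problem}
Is every complemented subspace of $C(K_{\cA^{[m]}})$ isomorphic to a $C(K)$-space?
\end{problem}

\end{document}
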